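\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\QISO}{\operatorname{QISO}}
\newcommand{\Cf}{\operatorname{Cf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\DV}{\mathfrak{D}_{\V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Af}{\widetilde{A}}
\newcommand{\Bf}{\widetilde{B}}
\newcommand{\ABf}{\Af\boxtimes_{\V_1}\Bf}
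\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

\title[Quantum symmetries of twisted tensor products]
{Quantum symmetries of twisted tensor products of $\Cst$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmick, Mandal, Roy and Skalski proved that the quantum symmetry group of a
twisted tensor product of two $\Cst$-algebras with orthogonal filtrations is a
generalized Drinfeld double of the quantum symmetry groups of the factors. We
give a short proof of this theorem in its full generality. It rests on the
observation that the coefficient spaces of the two factors commute as sets,
whatever the twist, and it needs no universal property of the double. The same
argument covers reduced crossed products.
\end{abstract}

\maketitle

\section{Introduction}

A quantum symmetry group is the largest compact quantum group, in the sense of
Woronowicz \cite{Wor}, acting on a given structure. The first ones were found by
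Wang \cite{Wang} for finite spaces, and Goswami \cite{Gos} carried the idea over
to spectral triples. Banica and Skalski \cite{BS} then attached a quantum
symmetry group $\QISO(\Af)$ to any orthogonal filtration $\Af$ of a unital
$\Cst$-algebra $A$, and their construction was extended by Thibault de
Chanvalon \cite{TdC}.

Bhowmick, Mandal, Roy and Skalski \cite{BMRS} determined how this construction
behaves under the twisted tensor products of Meyer, Roy and Woronowicz
\cite{MRW}. Their main result is as follows. Let compact quantum groups $G$ and
$H$ act on $A$ and $B$, preserving orthogonal filtrations $\Af$ and $\Bf$, and
let $\V_1$ be a bicharacter for $G$ and $H$. It induces a bicharacter $\V$ for
$Q_A=\QISO(\Af)$ and $Q_B=\QISO(\Bf)$. Then $A\boxtimes_{\V_1}B$ has a product
filtration, and the quantum symmetry group $Q$ of this filtration is the
generalized Drinfeld double $\DV$ of $Q_A$ and $Q_B$
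\cite[Theorems 5.1 and 5.4]{BMRS}.

The proof in \cite{BMRS}, which is the only one we know of, constructs morphisms
between $Q$ and $\DV$ in both directions. To do so it describes the universal
$\Cst$-algebra of the double, shows that the action of the double is injective
and lifts to the universal level, and establishes a universal property of the
lift by means of Heisenberg and anti-Heisenberg pairs. A lemma on slice maps
restricts the action of $Q$ to the factors, and a functoriality theorem from
\cite{MRW} passes from $\V$ to $\V_1$.

We show that these steps can be dispensed with, because one morphism is enough.
Let $\cA\subseteq A$ and $\cB\subseteq B$ be the $^*$-algebras generated by the
filtrations, and let $X,Y\subseteq\Pol(Q)$ be the spaces of coefficients of the
action of $Q$ on them. In the twisted tensor product we have $\cA\cB=\cB\cA$.
Taking coefficients gives $XY=YX$, and this forces the first arrow in
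\[
 \Pol(Q_A)\odot\Pol(Q_B)\longrightarrow\Pol(Q)\longrightarrow\Pol(\DV)
\]
to be surjective. The second arrow comes from the action of $\DV$. The composite
is bijective, since as a vector space the double is the tensor product of its
two halves. Hence the second arrow is an isomorphism. In particular, we never
have to check the defining relations of the double in $\Pol(Q)$.

Apart from Peter--Weyl theory, we take from the literature only the
constructions of the objects named in the theorem. No result of \cite{BMRS} is
used, but we keep from that paper the product filtration and the idea of
applying universality to $\DV$ and to the two restrictions of the action of $Q$.
The action of $\DV$ is due to Roy \cite[Section 6]{Roy}. We reprove its existence
in a few lines, using an invariant faithful state to pass to the completion, as
is done in \cite[Lemma 2.6]{BS}. The view of a double as a Hopf algebra which
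factorizes into two Hopf subalgebras is Majid's \cite[Chapter 7]{Maj}, and our
surjectivity argument imitates the fact that the product of two permutable
subgroups is a subgroup. Doubles and twisted tensor products can also be seen as
cocycle deformations \cite{DT,DCK}, and quantum isometry groups of deformed
spectral triples are studied in \cite{GJ,DS}; that theory is not needed here. We
do not reprove the universal property \cite[Theorem 3.5]{BMRS}, which holds for
locally compact quantum groups and is of independent interest.

The article is organized as follows. Section \ref{sec:prelim} recalls twisted
tensor products and doubles, and writes their defining relations in terms of
matrix coefficients. Section \ref{sec:filt} treats orthogonal filtrations and
the product filtration. The main theorem is proved in Section \ref{sec:main},
and Section \ref{sec:crossed} applies the proof to crossed products.

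\section{Preliminaries}\label{sec:prelim}

We write $\otimes$ for the minimal tensor product of $\Cst$-algebras and $\odot$
for the algebraic tensor product. For subspaces $E,F$ of an algebra, $EF$ is the
linear span of the products, with \emph{no closure} taken.

We need two elementary facts about a faithful state $\varphi$ on a unital
$\Cst$-algebra $A$. First, each slice map
$\varphi\otimes\id\colon A\otimes B\to B$ is faithful, because product
functionals separate the points of $A\otimes B$. In particular, tensor products
of faithful states are faithful. Second,
\begin{equation}\label{eq:norm}
 \|a\|=\lim_{n\to\infty}\varphi\bigl((a^*a)^n\bigr)^{1/(2n)},\qquad a\in A,
\end{equation}
because the distribution of $a^*a$ under $\varphi$ has the whole spectrum of
$a^*a$ as its support.

\subsection{Compact quantum groups and bicharacters}

For a compact quantum group $G$, let $\Cont(G)$ be its reduced $\Cst$-algebra,
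on which the Haar state is faithful, and let $\Pol(G)$ be its dense Hopf
$^*$-algebra. If $(u^s)_s$ is a complete list of pairwise inequivalent
irreducible unitary representations, then the entries $u^s_{kl}$ form a basis of
$\Pol(G)$, and $\Delta(u^s_{kl})=\sum_p u^s_{kp}\otimes u^s_{pl}$ \cite{Wor}. The
algebra $\Cont_0(\hat G)$ is the direct sum of the corresponding matrix
algebras, and the reduced bicharacter is
$\W^G=(u^s)_s\in\mathcal M(\Cont_0(\hat G)\otimes\Cont(G))$.

Morphisms of compact quantum groups are given by Hopf $^*$-homomorphisms between
the algebras $\Pol(\cdot)$. A bijective one extends to isomorphisms of both the
universal and the reduced $\Cst$-algebras. Comodules are right and counital. We
use Sweedler's notation $\Delta(x)=x\sw1\otimes x\sw2$ for coproducts and
$a\mapsto a\sw0\otimes a\sw1$ for comodules.

A \emph{bicharacter for $G$ and $H$} is a unitary
$\V\in\mathcal M(\Cont_0(\hat G)\otimes\Cont_0(\hat H))$ with
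$(\Delta_{\hat G}\otimes\id)\V=\V_{23}\V_{13}$ and
$(\id\otimes\Delta_{\hat H})\V=\V_{12}\V_{13}$. If $(v^t)_t$ lists the
irreducible representations of $H$, then $\V$ is a family of scalar matrices
$\V^{s,t}$. We record it as a bilinear form $\chi_\V$ on $\Pol(G)\times\Pol(H)$,
defined in terms of matrix units by
\[
 \V^{s,t}=\sum_{k,l,m,n}\chi_\V(u^s_{kl},v^t_{mn})\,e_{kl}\otimes e_{mn}.
\]
The dual $\hat f$ of a Hopf $^*$-homomorphism $f\colon\Pol(G')\to\Pol(G)$ is
determined by $(\hat f\otimes\id)\W^G=(\id\otimes f)\W^{G'}$; in other words, it
is the transpose of $f$. So for $f_1\colon\Pol(G')\to\Pol(G)$ and
$f_2\colon\Pol(H')\to\Pol(H)$, the bicharacter $(\hat f_1\otimes\hat f_2)(\V)$
for $G'$ and $H'$ corresponds to the form $(x,y)\mapsto\chi_\V(f_1(x),f_2(y))$.

\subsection{Twisted tensor products}

An \emph{action} of $G$ on a unital $\Cst$-algebra $A$ is a unital
$^*$-homomorphism $\gamma\colon A\to A\otimes\Cont(G)$ such that
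$(\gamma\otimes\id)\gamma=(\id\otimes\Delta)\gamma$ and
$\gamma(A)(1\otimes\Cont(G))$ is dense in $A\otimes\Cont(G)$.

A \emph{$\V$-Heisenberg pair} consists of unital representations $\alpha$ of
$\Cont(G)$ and $\beta$ of $\Cont(H)$ on a Hilbert space $\mathcal H\neq0$ with
$\W^G_{1\alpha}\W^H_{2\beta}=\W^H_{2\beta}\W^G_{1\alpha}\V_{12}$. Here
$\W^G_{1\alpha}=((\id\otimes\alpha)\W^G)_{13}$ and
$\W^H_{2\beta}=((\id\otimes\beta)\W^H)_{23}$. Comparing the coefficients of
$e_{kl}\otimes e_{mn}$ in each block, we can rewrite this relation as
\begin{equation}\label{eq:Heis}
 \alpha(x)\beta(y)=\beta(y\sw1)\alpha(x\sw1)\,\chi_\V(x\sw2,y\sw2),
 \qquad x\in\Pol(G),\ y\in\Pol(H).
\end{equation}
Given injective actions $\gamma'_A$ of $G$ on $A$ and $\gamma'_B$ of $H$ on $B$,
put
\[
 j_A(a)=\bigl((\id\otimes\alpha)\gamma'_A(a)\bigr)_{13},\qquad
 j_B(b)=\bigl((\id\otimes\beta)\gamma'_B(b)\bigr)_{23}
\]
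in $A\otimes B\otimes\mathbb B(\mathcal H)$. The \emph{twisted tensor product}
$A\boxtimes_\V B$ is the closure of $j_A(A)j_B(B)$. Heisenberg pairs exist, and
$A\boxtimes_\V B$ is a $\Cst$-algebra which is independent of the pair chosen
\cite[Lemma 3.8 and Theorem 4.6]{MRW}.

\subsection{Generalized Drinfeld doubles}

The \emph{generalized Drinfeld double} $\DV$ of $G$ and $H$ is constructed in
\cite[Theorem 5.1]{Roy}, where it is described as follows. Its $\Cst$-algebra is
the closure of $\rho(\Cont(G))\theta(\Cont(H))$, where $\rho$ and $\theta$ are
Hopf $^*$-homomorphisms with
$\V_{12}\W^G_{1\rho}\W^H_{2\theta}=\W^H_{2\theta}\W^G_{1\rho}\V_{12}$. The
$\Cst$-algebra of its dual is the tensor product of $\Cont_0(\hat G)$ and
$\Cont_0(\hat H)$, and its reduced bicharacter is the product of $\W^G_{1\rho}$
and $\W^H_{2\theta}$. (The two orders of multiplication are conjugate by
$\V_{12}$, so the choice does not matter here.)

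Since $G$ and $H$ are compact, so is $\DV$, and the blocks
$\rho(u^s)_{13}\theta(v^t)_{23}$ of the reduced bicharacter list its irreducible
representations. Their entries $\rho(u^s_{kl})\theta(v^t_{mn})$ are thus a basis
of $\Pol(\DV)$, that is,
\begin{equation}\label{eq:PBW}
 \Pol(G)\odot\Pol(H)\to\Pol(\DV),\quad x\otimes y\mapsto\rho(x)\theta(y),
 \quad\text{is a linear bijection.}
\end{equation}
Written entry by entry, the commutation relation is
\begin{equation}\label{eq:Drin}
 \chi_\V(x\sw1,y\sw1)\,\rho(x\sw2)\theta(y\sw2)
 =\theta(y\sw1)\rho(x\sw1)\,\chi_\V(x\sw2,y\sw2).
\end{equation}
Conditions \eqref{eq:PBW} and \eqref{eq:Drin} are the usual algebraic definition
of the double of two skew paired Hopf algebras \cite{DT,Maj}. They are all that
we use about $\DV$.

\section{Orthogonal filtrations and quantum symmetry groups}\label{sec:filt}

\subsection{Actions preserving a filtration}

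\begin{definition}
An \emph{orthogonal filtration} $\Af=(A,\tau_A,\{A_i\}_i)$ consists of a unital
$\Cst$-algebra $A$, a faithful state $\tau_A$, and a countable family of
finite-dimensional subspaces $A_i$, including $A_0=\mathbb C1$, which span a
dense subspace and are mutually orthogonal for the inner product
$\tau_A(a^*a')$. We denote by $\cA$ the $^*$-algebra generated by the $A_i$. An
action $\gamma$ of a compact quantum group $K$ on $A$ \emph{preserves} $\Af$ if
$\gamma(A_i)\subseteq A_i\odot\Cont(K)$ for all $i$.
\end{definition}

The next lemma is standard, see \cite[Section 2]{BS}. We include the proof since
the span of the $A_i$ is not assumed to be an algebra.

\begin{lemma}\label{lem:comod}
Let $\gamma\colon A\to A\otimes\Cont(K)$ be a unital $^*$-homomorphism with
$\gamma(A_i)\subseteq A_i\odot\Cont(K)$ for all $i$. Then
$(\tau_A\otimes\id)\gamma=\tau_A(\cdot)1$, so that $\gamma$ is injective.
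Moreover, $\gamma$ is an action if and only if it makes each $A_i$ a
$\Pol(K)$-comodule.
\end{lemma}

\begin{proof}
The invariance of $\tau_A$ holds on $A_0$ because $\gamma$ is unital, and on the
other $A_i$ because $\tau_A$ vanishes there. By density it holds on $A$.

Suppose that $\gamma$ is an action. Take an orthonormal basis $a_1,\dots,a_d$ of
$A_i$ and write $\gamma(a_l)=\sum_k a_k\otimes u_{kl}$. The invariance of
$\tau_A$ gives $u^*u=1$. The bounded projection $P(a)=\sum_k\tau_A(a_k^*a)a_k$
satisfies $(P\otimes\id)\gamma=\gamma P$, as one sees on each $A_j$. Applying
$P\otimes\id$ to the density condition shows that $u$ has dense range on
$\Cont(K)^d$. Thus $u$ is a unitary representation of $K$, and $A_i$ is a
$\Pol(K)$-comodule.

Conversely, if each $A_i$ is a comodule, then the action equation holds by
continuity. The density condition follows from
$a\otimes1=\gamma(a\sw0)(1\otimes S(a\sw1))$ for $a\in A_i$, where $S$ is the
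antipode.
\end{proof}

An action $\gamma$ preserving $\Af$ therefore makes $\cA$ a $\Pol(K)$-comodule.
For a subcomodule $E\subseteq\cA$ with a basis $(a_k)$, write
$\gamma(a_l)=\sum_k a_k\otimes x_{kl}$. The \emph{coefficient space}
$\Cf_\gamma(E)$ is the span of the $x_{kl}$. It does not depend on the basis,
being the smallest subspace $X\subseteq\Pol(K)$ with
$\gamma(E)\subseteq E\odot X$.

\begin{theorem}[{\cite[Theorem 2.7]{BS}, \cite[Theorem 3.1]{TdC}}]
\label{thm:exist}
There is a compact quantum group $\QISO(\Af)$ with an action $\gamma_A$
preserving $\Af$ such that:
\begin{enumerate}
\item for every action $\gamma$ of a compact quantum group $K$ preserving $\Af$,
there is a unique Hopf $^*$-homomorphism $f\colon\Pol(\QISO(\Af))\to\Pol(K)$
with $(\id\otimes f)\gamma_A=\gamma$ on $\cA$;
\item $\gamma_A$ is faithful, that is, $\Cf_{\gamma_A}(\cA)$ generates
$\Pol(\QISO(\Af))$ as an algebra.
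\end{enumerate}
\end{theorem}

\begin{remark}
The span of the $A_i$ is taken to be a $^*$-algebra in \cite{BS} and to be
$^*$-closed in \cite{TdC}. Following \cite{BMRS}, we impose neither condition,
and nothing below depends on this choice. Indeed, (1) is the definition of the
quantum symmetry group, and (2) follows from it: the algebra generated by
$\Cf_{\gamma_A}(\cA)$ is a Hopf $^*$-subalgebra carrying the same action, and the
morphism into it given by (1) is the identity by uniqueness.
\end{remark}

\subsection{The product filtration}\label{subsec:product}

The following notation is fixed until the end of Section \ref{sec:main}. Let
$\Af=(A,\tau_A,\{A_i\})$ and $\Bf=(B,\tau_B,\{B_j\})$ be orthogonal filtrations,
generating the $^*$-algebras $\cA$ and $\cB$. Put $Q_A=\QISO(\Af)$ and
$Q_B=\QISO(\Bf)$. Sweedler's notation on $\cA$ and $\cB$ always refers to their
actions $\gamma_A$ and $\gamma_B$.

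Let $\gamma'_A$ and $\gamma'_B$ be actions of compact quantum groups $G$ and $H$
preserving $\Af$ and $\Bf$, and let $f_1\colon\Pol(Q_A)\to\Pol(G)$ and
$f_2\colon\Pol(Q_B)\to\Pol(H)$ be given by Theorem \ref{thm:exist}. Let $\V_1$ be
a bicharacter for $G$ and $H$, let $(\alpha,\beta)$ be a $\V_1$-Heisenberg pair,
and put
\[
 C=A\boxtimes_{\V_1}B,\qquad \V=(\hat f_1\otimes\hat f_2)(\V_1),\qquad
 \chi(x,y)=\chi_\V(x,y)=\chi_{\V_1}(f_1(x),f_2(y)).
\]

\begin{lemma}\label{lem:product}
The maps $j_A$ and $j_B$ are injective. If we use them to regard $A$ and $B$ as
subalgebras of $C$, then $C$ has a faithful state $\tau$ such that
\begin{alignat}{2}
 \tau(b'ab)&=\tau_A(a)\tau_B(b'b),&\qquad& a\in A,\ b,b'\in B,
 \label{eq:state}\\
 ab&=b\sw0a\sw0\,\chi(a\sw1,b\sw1),&& a\in\cA,\ b\in\cB.
 \label{eq:exch}
\end{alignat}
\end{lemma}

\begin{proof}
The states $\tau_A$ and $\tau_B$ are invariant by Lemma \ref{lem:comod}. Slicing
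the first leg and then the second, we see that the faithful map
$\tau_A\otimes\tau_B\otimes\id$ sends $j_B(b')j_A(a)j_B(b)$ to
$\tau_A(a)\tau_B(b'b)1$. Its restriction to $C$ is thus scalar valued, and is a
faithful state $\tau$ satisfying \eqref{eq:state}. As $\tau j_A=\tau_A$ and
$\tau j_B=\tau_B$ are faithful, $j_A$ and $j_B$ are injective. Finally,
\eqref{eq:Heis} gives
\begin{align*}
 j_A(a)j_B(b)
 &=a\sw0\otimes b\sw0\otimes\alpha f_1(a\sw1)\,\beta f_2(b\sw1)\\
 &=a\sw0\otimes b\sw0\otimes\beta f_2(b\sw1)\,\alpha f_1(a\sw1)\,
   \chi(a\sw2,b\sw2)
 =j_B(b\sw0)j_A(a\sw0)\,\chi(a\sw1,b\sw1).\qedhere
\end{align*}
\end{proof}

From now on we use nothing about $C$ except this lemma and the density of $AB$.
By \eqref{eq:state},
\[
 \tau\bigl((ab)^*a'b'\bigr)=\tau_A(a^*a')\,\tau_B(b^*b').
\]
So the multiplication map $A\odot B\to C$ preserves inner products. In
particular it is injective, and
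\[
 \ABf=(C,\tau,\{A_iB_j\}_{i,j})
\]
is an orthogonal filtration. By \eqref{eq:exch} we have
$\cA\cB\subseteq\cB\cA$, and taking adjoints gives the reverse inclusion. Hence
$\cC=\cA\cB=\cB\cA$ is the $^*$-algebra generated by this filtration, and
\begin{equation}\label{eq:two}
 \text{both multiplication maps }\ \cA\odot\cB\to\cC\ \text{ and }\
 \cB\odot\cA\to\cC\ \text{ are bijective,}
\end{equation}
the second statement being the adjoint of the first.

\section{The quantum symmetry group of a twisted tensor product}
\label{sec:main}

Let $\DV$ be the double of $Q_A$ and $Q_B$ with respect to $\V$, with its maps
$\rho$ and $\theta$. The following is \cite[Theorem 5.4]{BMRS}. The special case
$(G,\gamma'_A)=(Q_A,\gamma_A)$, $(H,\gamma'_B)=(Q_B,\gamma_B)$, in which
$\V_1=\V$ is an arbitrary bicharacter for $Q_A$ and $Q_B$, is
\cite[Theorem 5.1]{BMRS}.

\begin{theorem}\label{thm:main}
There is an isomorphism of compact quantum groups $\QISO(\ABf)\cong\DV$. It
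identifies the canonical action on $A\boxtimes_{\V_1}B$ with the action $\delta$
given by
\begin{equation}\label{eq:delta}
 \delta(ab)=a\sw0b\sw0\otimes\rho(a\sw1)\theta(b\sw1),
 \qquad a\in\cA,\ b\in\cB.
\end{equation}
\end{theorem}

We need two lemmas. The first says that the double acts, and the second bounds
the size of the quantum symmetry group.

\begin{lemma}\label{lem:action}
Formula \eqref{eq:delta} defines an action of $\DV$ on $C$ which preserves
$\ABf$.
\end{lemma}

\begin{proof}
The maps $\delta_A=(\id\otimes\rho)\gamma_A$ and
$\delta_B=(\id\otimes\theta)\gamma_B$ are unital $^*$-homomorphisms from $\cA$
and $\cB$ to $\cC\odot\Pol(\DV)$. By \eqref{eq:two} we may define a linear map
$\delta$ on $\cC$ by $\delta(ba)=\delta_B(b)\delta_A(a)$. Using \eqref{eq:exch},
then \eqref{eq:Drin}, and then \eqref{eq:exch} again, we get
\begin{align*}
 \delta(ab)
 &=b\sw0a\sw0\otimes\theta(b\sw1)\rho(a\sw1)\,\chi(a\sw2,b\sw2)\\
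 &=b\sw0a\sw0\,\chi(a\sw1,b\sw1)\otimes\rho(a\sw2)\theta(b\sw2)\\
 &=a\sw0b\sw0\otimes\rho(a\sw1)\theta(b\sw1)=\delta_A(a)\delta_B(b).
\end{align*}
This is \eqref{eq:delta}. It also shows that $\delta$ is a $^*$-homomorphism:
\[
 \delta(ba\,b'a')=\delta_B(b)\,\delta(ab')\,\delta_A(a')
 =\delta(ba)\delta(b'a'),\qquad
 \delta(a^*b^*)=\delta_A(a)^*\delta_B(b)^*=\delta(ba)^*.
\]

By \eqref{eq:state}, \eqref{eq:delta} and the invariance of $\tau_A$ and
$\tau_B$, we have $(\tau\otimes h)\delta=\tau$ on $\cC$, where $h$ is the Haar
state of $\DV$. Both $\tau$ and $\tau\otimes h$ are faithful, so $\delta$ is
isometric by \eqref{eq:norm}, and it extends to a unital $^*$-homomorphism
$C\to C\otimes\Cont(\DV)$. By \eqref{eq:delta}, it makes
$A_iB_j\cong A_i\odot B_j$ the tensor product of the comodules $(A_i,\delta_A)$
and $(B_j,\delta_B)$. Now apply Lemma \ref{lem:comod}.
\end{proof}

Write $Q=\QISO(\ABf)$, and let $\gamma$ be its action on $C$.

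\begin{lemma}\label{lem:factor}
There are Hopf $^*$-homomorphisms $\rho_1\colon\Pol(Q_A)\to\Pol(Q)$ and
$\theta_1\colon\Pol(Q_B)\to\Pol(Q)$ such that
$\gamma=(\id\otimes\rho_1)\gamma_A$ on $\cA$ and
$\gamma=(\id\otimes\theta_1)\gamma_B$ on $\cB$. The linear map
\[
 \mu\colon\Pol(Q_A)\odot\Pol(Q_B)\to\Pol(Q),\qquad
 \mu(x\otimes y)=\rho_1(x)\theta_1(y),
\]
is surjective.
\end{lemma}

\begin{proof}
Each $A_i=A_iB_0$ is a member of the product filtration, so it is a
$\Pol(Q)$-comodule under $\gamma$. By continuity
$\gamma(A)\subseteq A\otimes\Cont(Q)$, and by Lemma \ref{lem:comod} the
restriction $\gamma|_A$ is an action preserving $\Af$. Theorem
\ref{thm:exist}(1) gives $\rho_1$. We obtain $\theta_1$ in the same way from
$B_j=A_0B_j$.

The spaces $X=\Cf_\gamma(\cA)$ and $Y=\Cf_\gamma(\cB)$ lie in the images of
$\rho_1$ and $\theta_1$, respectively. Choose bases $(a_k)$ of $\cA$ and $(b_m)$
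of $\cB$, and write $\gamma(a_l)=\sum_k a_k\otimes x_{kl}$ and
$\gamma(b_n)=\sum_m b_m\otimes y_{mn}$, the sums being finite. Then
\[
 \gamma(a_lb_n)=\sum_{k,m}a_kb_m\otimes x_{kl}y_{mn},\qquad
 \gamma(b_na_l)=\sum_{k,m}b_ma_k\otimes y_{mn}x_{kl}.
\]
By \eqref{eq:two}, both $(a_kb_m)$ and $(b_ma_k)$ are bases of $\cC$. Computing
the coefficient space of $\cC$ in each of them gives
\[
 XY=\Cf_\gamma(\cC)=YX.
\]
This space generates $\Pol(Q)$ by Theorem \ref{thm:exist}(2). Therefore
\[
 \Pol(Q)=\sum_{r\geq1}(XY)^r=\sum_{r\geq1}X^rY^r
 \subseteq\rho_1(\Pol(Q_A))\,\theta_1(\Pol(Q_B)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:action} and Theorem \ref{thm:exist}(1), there is a Hopf
$^*$-homomorphism $q\colon\Pol(Q)\to\Pol(\DV)$ with
$(\id\otimes q)\gamma=\delta$ on $\cC$. On $\cA$ this equation reads
$(\id\otimes q\rho_1)\gamma_A=(\id\otimes\rho)\gamma_A$. So $q\rho_1$ and $\rho$
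agree on $\Cf_{\gamma_A}(\cA)$, and hence $q\rho_1=\rho$ by Theorem
\ref{thm:exist}(2). Likewise $q\theta_1=\theta$. Thus
\[
 q\mu(x\otimes y)=\rho(x)\theta(y),
\]
and $q\mu$ is bijective by \eqref{eq:PBW}. Since $\mu$ is surjective by Lemma
\ref{lem:factor}, $q$ is bijective.
\end{proof}

If $G$ and $H$ are trivial, then $C=A\otimes B$ and $\chi$ is the product of the
counits. Relation \eqref{eq:Drin} then says that the images of $\rho$ and
$\theta$ commute, and we recover \cite[Corollary 5.5]{BMRS}.

\begin{corollary}
The product filtration of $A\otimes B$ has quantum symmetry group
$\QISO(\Af)\times\QISO(\Bf)$.
\end{corollary}

\section{The case of crossed products}\label{sec:crossed}

The proof above applies to any $\Cst$-algebra $C$ which contains $A$ and $B$
unitally, with $AB$ dense, and satisfies \eqref{eq:state} and \eqref{eq:exch}
for a faithful state $\tau$ and the form $\chi$ of a bicharacter for $Q_A$ and
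$Q_B$. It therefore gives \cite[Theorem 6.2]{BMRS} directly, with no need to
identify a crossed product with a twisted tensor product.

Let $\Gamma$ be a countable group with a proper length function $l$ which
vanishes only at the identity. Filter $B=\Cst_{\mathrm r}(\Gamma)$, with its
canonical trace $\tau_B$, by the spaces
$B_j=\operatorname{span}\{\lambda_g: l(g)=j\}$. The action
$\lambda_g\mapsto\lambda_g\otimes\lambda_g$ of $\hat\Gamma$ preserves this
filtration. It comes from a Hopf $^*$-homomorphism
$\Pol(Q_B)\to\mathbb C[\Gamma]$, which we write as
$y\mapsto\sum_g c_g(y)\lambda_g$.

Let $\Af$ be an orthogonal filtration, and let $\sigma$ be an action of $\Gamma$
on $A$ which factors through $Q_A$. This means that
$\sigma_g(a)=a\sw0\pi_g(a\sw1)$ for $a\in\cA$, where $g\mapsto\pi_g$ is a
homomorphism from $\Gamma$ to the convolution group of $^*$-characters of
$\Pol(Q_A)$. Along these two morphisms, the canonical bicharacter of $\Gamma$
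induces the bicharacter $\V$ for $Q_A$ and $Q_B$ whose form is
\[
 \chi(x,y)=\sum_{g\in\Gamma}\pi_{g^{-1}}(x)\,c_g(y).
\]
Let $\tau$ be the composition of $\tau_A$ with the canonical conditional
expectation $A\rtimes_{\sigma,\mathrm r}\Gamma\to A$.

\begin{corollary}
The triple $(A\rtimes_{\sigma,\mathrm r}\Gamma,\tau,\{A_iB_j\}_{i,j})$ is an
orthogonal filtration, and its quantum symmetry group is $\DV$.
\end{corollary}

\begin{proof}
The state $\tau$ is faithful because $\tau_A$ and the expectation are. It
satisfies \eqref{eq:state} because $\lambda_g a\lambda_g^*=\sigma_g(a)$ and
$\tau_A\sigma_g=\tau_A$. For $a\in\cA$ and $b=\lambda_g$ we have
\[
 b\sw0a\sw0\,\chi(a\sw1,b\sw1)=\lambda_g\,\sigma_{g^{-1}}(a)=a\lambda_g,
\]
which is \eqref{eq:exch}.
\end{proof}

\begin{remark}
Lemma \ref{lem:factor} uses only the product filtration and \eqref{eq:two}; the
bicharacter plays no part in it. So it holds for the crossed product by any
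action of $\Gamma$ which preserves $\tau_A$ and $\cA$. This includes the example
of \cite[Section 6.4]{BMRS}, in which the quantum symmetry group is not a double
of $Q_A$ and $Q_B$. What fails there is Lemma \ref{lem:action}.
\end{remark}

\end{document}
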